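# Convergence for a resistant Stefan problem without zero-number arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Lou and Zhou described the long-time behaviour of $u_t=u_{xx}+f(u)$ between two free boundaries that move against a constant resistance $\alpha>0$. We give a short, complete proof of their three theorems: convergence of bounded solutions, equivalence of vanishing and finite-time shrinking, and the trichotomy with a sharp threshold. The main tool is a Lyapunov functional that stays bounded below even when the domain expands to the whole line. No zero-number theory is used.

## 1. Introduction

Let $\alpha>0$, and let $f:[0,\infty)\to\mathbb R$ be locally Lipschitz with $f(0)=0$. We study classical solutions of

$$
\begin{cases}
u_t=u_{xx}+f(u), & g(t)<x<h(t),\\
u=0,\quad g'=\alpha-u_x, & x=g(t),\\
u=0,\quad h'=-\alpha-u_x, & x=h(t).
\end{cases}\tag{1}
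$$

The initial data are $-g(0)=h(0)=h_0$ and $u(0,\cdot)=u_0\in\mathscr X(h_0)$. Here $\mathscr X(h_0)$ consists of the $C^2$ functions on $[-h_0,h_0]$ that are positive inside and vanish with nonzero slope at both ends. The maximal existence interval is $[0,T)$. We extend $u$ by zero outside $[g,h]$ and write

$$
d=h-g,\qquad F(s)=\int_0^s f,\qquad B=\inf\{s>0:2F(s)=\alpha^2\}\in(0,\infty].
$$

Suppose the solution of $v''+f(v)=0$, $v(0)=0$, $v'(0)=\alpha$ returns to zero. We then denote its first positive zero by $2\ell$, and set $V_\alpha(x)=v(x+\ell)$ for $|x|\le\ell$ and $V_\alpha=0$ elsewhere. The function $v$ is symmetric about each of its critical points and satisfies $v'^2+2F(v)=\alpha^2$. Hence $V_\alpha$ is even, $V_\alpha'<0$ on $(0,\ell)$, and

$$
V_\alpha(0)=B,\qquad \ell=\int_0^B\frac{ds}{\sqrt{\alpha^2-2F(s)}}.
$$

On $[-\ell,\ell]$, it is the unique solution of $v''+f(v)=0$ with $v(\pm\ell)=0$ and $v'(\pm\ell)=\mp\alpha$. Its translates are stationary solutions of (1). If $B<\infty$ and $f(B)>0$, the integral converges and $V_\alpha$ exists.

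### The theorems

**Theorem 1 (convergence).** *If $T=\infty$ and $u$ is bounded, then one of the following holds as $t\to\infty$.*

1. *$V_\alpha$ exists, and for some $c\in[-h_0,h_0]$ we have $g\to c-\ell$, $h\to c+\ell$ and $u\to V_\alpha(\cdot-c)$ uniformly.*
2. *$g\to-\infty$, $h\to\infty$, and $u(t,x)-V(x+\gamma(t))\to0$ locally uniformly. Here $\gamma:[0,\infty)\to[-h_0,h_0]$ is continuous, and $V''+f(V)=0$ on $\mathbb R$. The function $V$ is either constant, or even and strictly decreasing on $[0,\infty)$. In both cases $V(\infty)\ge B>0$.*

Following [CLZ], *shrinking* means that $g$ and $h$ have a common finite limit as $t\to T$. *Vanishing* means that, as $t\to T$, either

- $g,h$ have limits $g_*<h_*$, possibly infinite, and $u\to0$ locally uniformly in $(g_*,h_*)$; or
- shrinking occurs and $\max u(t,\cdot)\to0$.

The growth condition in the next theorem is the one imposed in [CLZ] to exclude blow-up.

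**Theorem 2 (extinction).** *Suppose that, for some $K>0$, $f(s)\le Ks$ on the range of $u$. This is automatic if $u$ is bounded. Then $T<\infty$, vanishing and shrinking are equivalent.*

**Theorem 3 (trichotomy and threshold).** *Suppose that, for some $\theta\in[0,1)$, we have $f\le0$ on $[0,\theta]$, $f>0$ on $(\theta,1)$ and $f<0$ on $(1,\infty)$. Suppose also that $\alpha^2<2F(1)$. Then exactly one of the following occurs.*

- *Spreading: $T=\infty$, $g\to-\infty$, $h\to\infty$, and $u\to1$ locally uniformly.*
- *Vanishing: $T<\infty$, $g$ and $h$ have a common limit in $[-h_0,h_0]$, and $\max u(t,\cdot)\to0$.*
- *Transition: $T=\infty$ and case 1 of Theorem 1 holds.*

*If $u_0=\sigma\phi$ with $\phi\in\mathscr X(h_0)$, there is $\sigma^*\in(0,\infty]$ such that vanishing occurs for $0<\sigma<\sigma^*$, transition for $\sigma=\sigma^*$, and spreading for $\sigma>\sigma^*$.*

### Previous proofs

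For $f\in C^1$, and with $f$ monostable or bistable in Theorem 3, these are the results of Cai, Lou and Zhou [CLZ]. Theorem 1 is their Theorem 1.3 with Remark 1.4. Theorems 2 and 3 are their Theorems 1.2 and 1.5. Cai [C] treated the logistic case.

The proof in [CLZ] classifies the stationary arcs and tracks their intersections with $u$, using Angenent's zero-number theorem [A] and a case analysis at the moving boundaries. This gives the limits of $g$ and $h$. For the convergence of $u$, it refers to the arguments of Du and Lou [DLo] for $\alpha=0$, which rest on the zero-number analysis of the Cauchy problem by Du and Matano [DM]. Extinction is proved through a chain of barriers and an auxiliary free boundary problem.

Later work on related problems also uses the zero number [DLZ, L, CDNZ]. I know of no earlier proof of Theorem 1 that avoids it.

### What is new

The usual energy gives no information about convergence when the domain expands, because it may tend to $-\infty$. The new step, Proposition 7, is a Lyapunov functional for (1) that is **bounded below for every bounded solution**. It shows at once that all limit profiles are stationary and that the width $d$ converges. This replaces both the intersection analysis of [CLZ] and the zero-number part of [DM, DLo].

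The remaining arguments also become shorter. One $L^1$ inequality gives uniqueness, comparison, reflection and continuous dependence. One mass inequality gives every extinction criterion that is needed. The proof requires neither $f\in C^1$ nor conditions on $f'(0)$ and $f'(1)$, and Theorem 3 includes combustion nonlinearities.

Several ingredients are classical.

- Constructing a Lagrangian by transporting $L_{pp}$ along stationary solutions is due to Zelenyak [Z] and Matano [M]; see [FGR, §2]. Our contribution is an integrable weight and a normalization that give a lower bound independent of the domain. The choice is suggested by Crofton's formula.
- The $L^1$ inequality adapts the enthalpy contraction for the Stefan problem.
- Reflection, the description of stationary limits, and sliding at the threshold follow [DM, DLo, CLZ].
- The boundary barrier and the local existence argument are variants of those in [DLi].
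- An integral criterion for extinction in a different model appears in [CDNZ].

### Standard facts used

We use the maximum principle, elementary ODE theory, Schauder's fixed point theorem, and Sard's lemma that the critical values of a $C^1$ function of one variable form a null set.

We also use the following linear estimates and their interior versions [LSU, Ch. IV, §§5, 9, 10, and Ch. II, Lemma 3.3]. Consider $U_t=a(t)U_{yy}+bU_y+r$ on $(0,\tau)\times(0,1)$ with zero lateral data. Let $a$ be Lipschitz and bounded away from zero, with $a>0$, and let $b,r$ be bounded.

- For $C^2$ initial data vanishing at the ends, there is a unique $W^{1,2}_4$ solution. Its norm, and hence Hölder norms of $U$ and $U_y$, are bounded in terms of these data.
- Away from $t=0$, the same bounds hold with $\sup|U|$ in place of the norm of the initial data. If $b,r$ are Hölder continuous, then so are $U_t,U_{yy}$ there, with corresponding bounds.

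## 2. Three elementary estimates

By the strong maximum principle, $u>0$ in $(g,h)$. In particular,

$$
\alpha+h'=-u_x(t,h)\ge0,\qquad \alpha-g'=u_x(t,g)\ge0. \tag{2}
$$

**Lemma 4 (comparison and reflection).**

(a) *Let $(u,g,h)$ and $(\tilde u,\tilde g,\tilde h)$ solve (1) on $[s,t]$, and let $\Lambda$ be a Lipschitz constant of $f$ on their ranges. Then*

$$
D=\int_{\mathbb R}(u-\tilde u)_+\,dx+(h-\tilde h)_++(\tilde g-g)_+
$$

*satisfies $D(t)\le e^{\Lambda(t-s)}D(s)$. In particular, solutions are unique and ordered solutions stay ordered.*

(b) *If $u(s,\lambda+z)\le u(s,\lambda-z)$ for all $z\ge0$, then at all times $t\ge s$ the same inequality holds and $g(t)+h(t)\le2\lambda$.*

*Proof.* (a) The function $w=u-\tilde u$ is locally Lipschitz for positive times. So at almost every time, with $P=\{x:w>0\}\subset(g,h)$,

$$
\frac d{dt}\int w_+=\int_Pw_t\le\int_Pw_{xx}+\Lambda\int w_+ ,
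$$

where $w_{xx}$ is taken piecewise.

Integrate $w_{xx}$ over each component $(a,b)$ of $P$. The endpoint terms $w_x(b-)$ and $-w_x(a+)$ are nonpositive. The only other terms come from jumps of $w_x$: they are $\alpha+\tilde h'$ if $\tilde h\in P$, and $\alpha-\tilde g'$ if $\tilde g\in P$. Both are nonnegative by (2).

The first jump term can occur only if $h>\tilde h$. Whenever $h>\tilde h$, one component ends at $h$ and contributes $w_x(h-)=-\alpha-h'$. The left side is symmetric. Hence

$$
\int_Pw_{xx}\le-(h'-\tilde h')\mathbf 1_{\{h>\tilde h\}}-(\tilde g'-g')\mathbf 1_{\{\tilde g>g\}}.
$$

This gives $D'\le\Lambda D$.

(b) Take the reflected solution $\tilde u(t,x)=u(t,2\lambda-x)$, with $\tilde g=2\lambda-h$ and $\tilde h=2\lambda-g$. Repeat the computation on $P=\{x>\lambda:w>0\}$, noting that $w(t,\lambda)=0$.

The set $P\subset(\lambda,h)$ never contains $\tilde g$. If $h>\tilde h$, then $h>\lambda$ and a component of $P$ ends at $h$. Therefore

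$$
D_\lambda=\int_\lambda^\infty w_+\,dx+(g+h-2\lambda)_+
$$

satisfies $D_\lambda'\le\Lambda D_\lambda$. At time $s$ the set $P$ is empty, so $D_\lambda(s)=0$. ∎

Apply (b) at $s=0$ with any $\lambda\ge h_0$, and likewise its mirror image. We obtain

$$
|g+h|\le2h_0,\qquad x\mapsto u(t,\pm x)\ \text{ is nonincreasing on }[h_0,\infty). \tag{3}
$$

In particular, $u(t,\cdot)$ attains its maximum in $[-h_0,h_0]$.

The rescaled function $U(t,y)=u(t,g+yd)$, $0\le y\le1$, solves

$$
U_t=d^{-2}U_{yy}+d^{-1}(g'+yd')U_y+f(U),\qquad U(t,0)=U(t,1)=0. \tag{4}
$$

**Lemma 5 (regularity).** *Suppose $u$ is bounded on $[0,T)$.*

(a) *For some constant $C$, we have $|g'|,|h'|\le C$ and $u\le Cd$.*

(b) *For each $\delta>0$ there is $\tau>0$ such that $U,U_y,U_{yy},g',h'$ have uniformly bounded Hölder norms on all time windows $[t-\tau,t]$ with $t\ge\delta$ and $\delta\le d(t)\le1/\delta$.*

(c) *If $T<\infty$, then $g$ and $h$ have a common limit in $[-h_0,h_0]$, and $\max u(t,\cdot)\to0$.*

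*Proof.* (a) Put $z=h(t)-x$, $k=\alpha+1$ and $W=N(1-e^{-kz})$. For $0\le z\le1$, (2) and concavity give

$$
W_t-W_{xx}=Nk(k+h')e^{-kz}\ge Nke^{-k},\qquad W\ge N(1-e^{-k})z.
$$

For large $N$, we have $W_t-W_{xx}\ge\sup f(u)$ in $\{\max(g,h-1)<x<h\}$, and $W\ge u$ on the parabolic boundary of this set. Thus $u\le W\le Nkz$ there. Since $u$ is bounded, $u\le Cd$. Also $0\le\alpha+h'\le Nk$. The bound on $g'$ is symmetric.

(b) By (a), for small $\tau$ the width stays in $[\delta/2,2/\delta]$ on $[t-3\tau,t]$. The linear estimates for (4) bound $U$ and $U_y$ in a Hölder norm on $[t-2\tau,t]$. The boundary conditions then give Hölder bounds for $g'$ and $h'$. The Schauder estimate now applies on $[t-\tau,t]$.

(c) The limits of $g$ and $h$ exist by (a). If they were different, (b) would bound $u(t,\cdot)$ in $C^2([g,h])$ near $T$. Local existence (see the Appendix) would then extend the solution past $T$. The remaining claims follow from (3) and (a). ∎

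**Lemma 6 (extinction).** *Suppose $f(u)\le Ku$ along the solution, with $K>0$, and let $m(t)=\int u\,dx$. If at some time $s$*

$$
m(s)<d(s)\,e^{-Kd(s)/\alpha}, \tag{5}
$$

*then $T\le s+d(s)/\alpha$. For a bounded solution, (5) holds whenever $d(s)$ is small enough.*

*Proof.* Integrating the equation gives $m'=\int f(u)\,dx-(d'+2\alpha)$. By (2), $d'+2\alpha\ge0$. Hence $m'\le Km$ and $(m+d)'\le Km-2\alpha$. For $s\le t<T$ this yields

$$
0<m(t)+d(t)\le e^{K(t-s)}m(s)+d(s)-2\alpha(t-s).
$$

By (5), the right side is negative at $t=s+d(s)/\alpha$. The last assertion follows from $m\le Cd^2$. ∎

## 3. The Lyapunov functional

**Proposition 7.** *Suppose $T=\infty$ and $u\le M$.*

(a) *There is a continuous function $\rho>0$ on $\mathbb R^3$ such that*

$$
Q(t)=\int_g^h\rho(x,u,u_x)\,u_t^2\,dx
+g'\!\int_{\alpha-g'}^{\alpha}\!s\,\rho(g,0,s)\,ds
+h'\!\int_\alpha^{\alpha+h'}\!s\,\rho(h,0,-s)\,ds
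$$

*is integrable on $(1,\infty)$. Each of the three terms is nonnegative.*

(b) *The energy $E(t)=\int_g^h\big(\tfrac12u_x^2+\tfrac12\alpha^2-F(u)\big)\,dx$ is nonincreasing.*

*Proof.* The three terms are nonnegative by (2). Within this proof, redefine $f$ to equal $0$ on $(-\infty,0]$ and $f(M)$ on $[M,\infty)$. It is then bounded and Lipschitz on $\mathbb R$.

**Definition.** Given $(x,u,p)\in\mathbb R^3$, let $v$ solve $v''+f(v)=0$ with $v(x)=u$ and $v'(x)=p$. Set

$$
\rho(x,u,p)=e^{-v(0)^2-v'(0)^2},\qquad
L(x,u,p)=\int_{-\infty}^p(p-q)\,\rho(x,u,q)\,dq\ \ge0 .
$$

Since $|v'(0)-p|\le|x|\sup|f|$, the weight has Gaussian decay in $p$, locally uniformly in $(x,u)$. The ODE flow preserves area in the $(v,v')$-plane, so

$$
\iint\rho(x,u,q)\,du\,dq=\pi\qquad\text{for every }x. \tag{6}
$$

**The local identity.** Suppose for a moment that $f$ is also smooth. The first derivatives of $\rho$ then have Gaussian decay too. Since $\rho$ is constant along ODE trajectories, $\rho_x+p\rho_u=f(u)\rho_p$. Consequently

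$$
L_{pp}=\rho,\qquad
L_u-L_{px}-pL_{pu}=-\int_{-\infty}^p(\rho_x+q\rho_u)\,dq=-f(u)\rho. \tag{7}
$$

Let $w(t,x)$ be any smooth function, and evaluate $L,L_p,\rho$ at $(x,w,w_x)$. The chain rule and (7) give

$$
\partial_tL-\partial_x(L_pw_t)=-\rho\,w_t\,\big(w_{xx}+f(w)\big). \tag{8}
$$

For Lipschitz $f$ and $w\in C^{1,2}$, mollify both. The functions $L,L_p,\rho$ converge locally uniformly, by continuous dependence for the ODE and the Gaussian bound. So (8) holds in the sense of distributions.

**The boundary terms.** Take $w=u$ and integrate (8) over $\{t_1<t<t_2,\ g<x<h\}$, where $t_1>0$. This is legitimate because $L$, $L_pu_t$ and $\rho u_t^2$ are continuous up to the boundary. We have $u_t=-h'u_x$ at $h$ and $u_t=-g'u_x$ at $g$. Thus

$$
\frac d{dt}\int_g^hL\,dx=-\int_g^h\rho\,u_t^2\,dx+h'A(h,-\alpha-h')-g'A(g,\alpha-g'),
$$

where

$$
A(x,p)=(L-pL_p)(x,0,p)=-\int_{-\infty}^pq\,\rho(x,0,q)\,dq .
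$$

Define

$$
\mathcal E(t)=\int_g^hL(x,u,u_x)\,dx-\int_0^hA(x,-\alpha)\,dx-\int_g^0A(x,\alpha)\,dx .
$$

Since $A_p=-p\rho(x,0,p)$, we obtain $\mathcal E'=-Q$.

**The lower bound.** Because $f=0$ on $(-\infty,0]$, ODE solutions are linear where they are negative. Hence

$$
\rho(x,0,q)=\rho\big(X,q(X-x),q\big)\qquad\text{whenever }q(X-x)<0.
$$

For fixed $X$, the substitution $u=q(X-x)$ and (6) give

$$
\iint_{q(X-x)<0}|q|\,\rho(x,0,q)\,dx\,dq=\iint_{u<0}\rho(X,u,q)\,du\,dq\le\pi .
$$

Letting $X\to+\infty$ covers $q<0$, and letting $X\to-\infty$ covers $q>0$. Therefore

$$
\int_{\mathbb R}|A(x,\pm\alpha)|\,dx\le\iint_{\mathbb R^2}|q|\,\rho(x,0,q)\,dx\,dq\le2\pi .
$$

As $L\ge0$, we conclude that $\mathcal E\ge-4\pi$. So $\int_1^\infty Q\le\mathcal E(1)+4\pi$, which proves (a).

For (b), the pair $\rho=1$, $L=\frac12p^2-F(u)$ also satisfies $L_{pp}=\rho$ and $L_u-L_{px}-pL_{pu}=-f\rho$. The same differentiation applies with $A=(L-pL_p)(x,0,p)=-\frac12p^2$, and now $\mathcal E=E$. ∎

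*Motivation, not used below.* The integral $\int_g^hL\,dx$ is the number of upward crossings of $u(t,\cdot)$ through a stationary solution, integrated over all stationary solutions with a Gaussian weight. This explains why it is nonnegative on every domain. After this averaging, the decay of intersections reduces to the chain rule.

## 4. Proof of Theorem 1

We use Proposition 7(a) together with a simple fact: equicontinuous functions on a fixed compact interval or rectangle that tend to zero in $L^2$ tend to zero uniformly.

### Step 1. The width converges

Suppose $t_n\to\infty$ and $d(t_n)\to d_*\in(0,\infty)$. Consider the windows $[t_n-\tau,t_n]$ of Lemma 5(b). By that lemma and (3), all arguments of $\rho$ in $Q$ stay in a fixed compact set, on which $\rho\ge\kappa>0$. Since $g'\le\alpha$,

$$
Q\ge\kappa\int_g^hu_t^2\,dx+\frac\kappa2\,g'^2(2\alpha-g')
\ge\kappa\int_g^hu_t^2\,dx+\frac{\kappa\alpha}2\,g'^2 .
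$$

The integral of $Q$ over these windows tends to zero. Both $g'$ and $u_t=d^{-2}U_{yy}+f(U)$ are equicontinuous there in the variables $(t,y)$. Hence $g'(t_n)\to0$ and $\sup|u_t(t_n,\cdot)|\to0$.

Along a subsequence, therefore, $U(t_n,y)\to v(d_*y)$ in $C^2([0,1])$, where

$$
v''+f(v)=0,\qquad v\ge0,\qquad v(0)=v(d_*)=0,\qquad v'(0)=\alpha .
$$

At every zero of $v$ we have $|v'|=\alpha$, so $v$ has no interior zero. Thus $V_\alpha$ exists, $d_*=2\ell$, and $v=V_\alpha(\cdot-\ell)$.

The limit points of $d(t)$ in $[0,\infty]$ form an interval, and we have shown that at most one of them lies in $(0,\infty)$. So $d$ converges. Lemma 6 excludes the limit $0$. Hence $d\to2\ell$ or $d\to\infty$.

### Step 2. The case $d\to2\ell$

By Step 1, $U(t,y)\to V_\alpha(2\ell y-\ell)$ in $C^2([0,1])$. It remains to show that the centre $c(t)=(g+h)/2\in[-h_0,h_0]$ converges.

Suppose $c_1=\liminf c<\limsup c$. Choose

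$$
c_1<\lambda<\min(\limsup c,\ c_1+\ell),
$$

and choose $t_n\to\infty$ with $c(t_n)\to c_1$. Then $u(t_n,\cdot)\to v:=V_\alpha(\cdot-c_1)$ uniformly on $\mathbb R$, and in $C^1$ near $\lambda$. Fix $\delta>0$ with $v'<0$ on $[\lambda-\delta,\lambda+\delta]$.

For large $n$, the inequality $u(t_n,\lambda+z)\le u(t_n,\lambda-z)$ holds

- for $0\le z\le\delta$, because $u_x(t_n,\cdot)<0$ on $[\lambda-\delta,\lambda+\delta]$;
- for $\delta\le z\le\ell$, because $v(\lambda+z)<v(\lambda-z)$ on this compact range;
- for $z\ge\ell$, because $h(t_n)<\lambda+\ell$.

Lemma 4(b) now gives $c(t)\le\lambda$ for all $t\ge t_n$, a contradiction. So case 1 holds.

### Step 3. The case $d\to\infty$

By (3), $g\to-\infty$ and $h\to\infty$. Interior estimates and Proposition 7(a) give $u_t\to0$ locally uniformly. Thus every sequence of times tending to infinity has a subsequence along which $u$ converges in $C^2_{\rm loc}(\mathbb R)$ to a bounded stationary solution.

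**Shape of the limits.** By (3), such a limit attains its maximum $\beta$ at some $c\in[-h_0,h_0]$. It therefore equals $V(\cdot-c)$, where $V$ is the even solution of

$$
V''+f(V)=0,\qquad V(0)=\beta,\qquad V'(0)=0 .
$$

If $V$ has another critical point, it is periodic. It is also eventually monotone by (3), so it is then constant. Otherwise $V'<0$ on $(0,\infty)$.

Put $b=V(\infty)$. As $x\to\infty$, we have $V''\to-f(b)$ and $V'^2\to2F(\beta)-2F(b)$. Since $V$ is bounded, both limits vanish:

$$
f(b)=0,\qquad F(\beta)=F(b). \tag{9}
$$

**Uniqueness of $V$.** Let $J$ be the interval of limit points of $\max u(t,\cdot)$. This maximum is attained in $[-h_0,h_0]$, so every $\beta\in J$ arises as above. By (9), $F(J)$ consists of critical values of $F$. By Sard's lemma, the interval $F(J)$ is a point.

If $J$ had an interior point $\beta$, then $f(\beta)=0$. At some time $u<\beta$ everywhere, and the maximum principle would give $u\le\beta$ from then on. This contradicts $\beta<\sup J$. Hence $J$ is a point, and all limits are translates $V(\cdot-c)$, $|c|\le h_0$, of a single $V$.

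**The bound $b\ge B$.** If $b<B$, there is $\eta>0$ with $\frac12\alpha^2-F\ge\eta$ on $[0,b+\eta]$. Choose $R>h_0$ with $V(R-h_0)<b+\eta$. For large $t$ we have $u(t,\pm R)<b+\eta$, and by (3) the same bound holds for all $|x|\ge R$. Hence

$$
E(t)\ge\eta\,(d(t)-2R)-2R\sup|F(u)|\to\infty,
$$

contradicting Proposition 7(b).

**The shift.** If $V$ is constant, take $\gamma=0$. Otherwise define $\gamma(t)\in[-h_0,h_0]$ by requiring $V(h_0+\gamma(t))$ to be the point of $[V(2h_0),V(0)]$ nearest to $u(t,h_0)$. Since $V$ is strictly decreasing on $[0,2h_0]$, $\gamma$ is well defined and continuous. Whenever $u(t_n,\cdot)\to V(\cdot-c)$, we have $\gamma(t_n)\to-c$. Therefore $u(t,x)-V(x+\gamma(t))\to0$ locally uniformly, and case 2 holds. ∎

## 5. Proof of Theorem 2

The maximum principle gives $u\le e^{Kt}\max u_0$. If $T<\infty$, Lemma 5(c) therefore gives both shrinking and vanishing.

Suppose now that $T=\infty$ and that shrinking or vanishing occurs. It suffices to show that $u$ is bounded, since Theorem 1 then gives a contradiction. By (3), the limits of $g$ and $h$ are either both infinite or both finite.

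If they are infinite, then $u\to0$ uniformly on $[-h_0,h_0]$, where its maximum is attained. So $u$ is bounded.

If they are finite, then $u\to0$ uniformly outside any neighbourhood of these limits. Let $a$ be one of them. Choose $\delta<\pi/(2\sqrt K)$ so small that $u(t,a\pm\delta)$ is bounded. A large multiple of $\cos(\sqrt K(x-a))$ dominates $u$ on the parabolic boundary of $\{|x-a|<\delta,\ g<x<h\}$. Since $u_t\le u_{xx}+Ku$, it dominates $u$ throughout this set. Again $u$ is bounded. ∎

## 6. Proof of Theorem 3

We have $u\le\max(1,\max u_0)$, and $f(s)\le Ks$ on $[0,\infty)$ for some $K>0$. Also $B$ is the unique root of $2F=\alpha^2$ in $(0,1)$, and it exceeds $\theta$. So $f(B)>0$ and $V_\alpha$ exists.

**Trichotomy.** If $T<\infty$, apply Lemma 5(c). If $T=\infty$, apply Theorem 1. In case 2, $b=V(\infty)$ is a zero of $f$ with $b\ge B$, so $b=1$. Since $F$ is strictly decreasing on $[1,\infty)$, (9) gives $V(0)=1$. Thus $V\equiv1$.

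**Threshold.** Write $(u_\sigma,g_\sigma,h_\sigma)$ for the solution with data $\sigma\phi$, with width $d_\sigma$ and lifetime $T_\sigma$. Let $\mathcal V$ and $\mathcal S$ be the sets of $\sigma>0$ that give vanishing and spreading. By comparison and the trichotomy, every positive number below an element of $\mathcal V$ is in $\mathcal V$, and every number above an element of $\mathcal S$ is in $\mathcal S$.

Lemma 4(a), applied in both directions, gives

$$
\|u_{\sigma'}-u_\sigma\|_{L^1}+|g_{\sigma'}-g_\sigma|+|h_{\sigma'}-h_\sigma|
\le e^{\Lambda t}|\sigma'-\sigma|\,\|\phi\|_{L^1} \tag{10}
$$

while both solutions exist. Fix $0<s<T_\sigma$. By (10) and Lemma 5(c), $T_{\sigma'}>s$ for $\sigma'$ near $\sigma$. By (10) and interior estimates, $u_{\sigma'}(s,\cdot)\to u_\sigma(s,\cdot)$ locally uniformly in $(g_\sigma(s),h_\sigma(s))$ as $\sigma'\to\sigma$.

*The set $\mathcal V$ is nonempty and open.* Condition (5) holds at $s=0$ for small $\sigma$. If $\sigma\in\mathcal V$, it holds for $s$ close to $T_\sigma$, and by (10) it persists for nearby $\sigma'$.

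*The set $\mathcal S$ is open.* If $\sigma\in\mathcal S$, then $u_\sigma(s,\cdot)>B$ on $[-\ell-1,\ell+1]$ for some $s>0$. The same holds for nearby $\sigma'$. Comparison with the stationary solutions $V_\alpha(\cdot\pm1)$ gives $d_{\sigma'}\ge2\ell+2$ from time $s$ on. This excludes vanishing and transition.

*At most one $\sigma$ gives transition.* Let $\sigma<\sigma'$. The boundary conditions give $h_{\sigma'}'(0)>h_\sigma'(0)$ and $g_{\sigma'}'(0)<g_\sigma'(0)$. So for small $s>0$,

$$
[g_\sigma(s),h_\sigma(s)]\subset(g_{\sigma'}(s),h_{\sigma'}(s)).
$$

Together with the strong maximum principle, this gives $u_\sigma(s,\cdot)<u_{\sigma'}(s,\cdot)$ on the smaller, closed interval. Hence $u_\sigma(s,\cdot\pm\varepsilon)\le u_{\sigma'}(s,\cdot)$ for some $\varepsilon>0$. By comparison, $d_{\sigma'}\ge d_\sigma+2\varepsilon$ from time $s$ on. The two widths cannot both tend to $2\ell$.

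We have shown that $\mathcal V=(0,\sigma^*)$ and $\mathcal S=(\sigma^{**},\infty)$ with $0<\sigma^*\le\sigma^{**}\le\infty$. Every finite $\sigma\in[\sigma^*,\sigma^{**}]$ gives transition, so $\sigma^*=\sigma^{**}$. ∎

## Appendix. Local existence

*Let $u_0\in C^2([g_0,h_0])$ be positive inside and zero at the ends, and put $d_0=h_0-g_0$. Then (1) has a solution for a time that depends only on $f$, $\alpha$ and upper bounds for $\|u_0\|_{C^2}$, $d_0$ and $1/d_0$. The functions $u_x,g',h'$ are continuous up to the initial time.*

*Proof.* Extend $f$ by zero to negative arguments, and put $U_0(y)=u_0(g_0+yd_0)$. Let $\mathcal K$ be the closed unit ball in $C([0,\tau]\times[0,1])\times C([0,\tau])^2$ centred at the time-independent triple

$$
\big(U_0,\ \alpha-u_0'(g_0),\ -\alpha-u_0'(h_0)\big).
$$

Given $(Z,\xi,\zeta)\in\mathcal K$, put $g=g_0+\int_0^t\xi$ and $h=h_0+\int_0^t\zeta$. There is $\tau_0>0$ such that $d\in[d_0/2,2d_0]$ whenever $\tau\le\tau_0$. Solve the linear problem (4), with $f(Z)$ in place of $f(U)$ and initial value $U_0$. Map $(Z,\xi,\zeta)$ to

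$$
\big(U,\ \alpha-U_y(\cdot,0)/d,\ -\alpha-U_y(\cdot,1)/d\big).
$$

The linear estimates bound this triple in a Hölder norm, uniformly on $\mathcal K$. The bound is independent of $\tau\le\tau_0$, as one sees by extending $(Z,\xi,\zeta)$ constantly in time to $[0,\tau_0]$. At $t=0$ the triple equals the centre of $\mathcal K$. So for small $\tau$ the map sends $\mathcal K$ into a compact subset of itself. It is continuous, by the $W^{1,2}_4$ bound and uniqueness for the linear problem.

Schauder's theorem gives a fixed point. It is a classical solution for $t>0$ by the Schauder estimates, and it is positive in $(g,h)$ by the maximum principle. ∎
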